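\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\BK}[1]{\left\langle #1\right\rangle}
\newcommand{\Res}{\operatorname*{Res}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\J}{\mathcal J}
\newcommand{\w}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\bn}{\mathbf n}
\newcommand{\Proof}{\noindent{\bf Proof. }}
\newcommand{\QED}{\hfill{\bf Q.E.D.}\par\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Topological Expansion for the Convergent Cauchy Matrix Chain}

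\bigskip
{\bf Abstract}
\end{center}
The topological expansion of the Cauchy two-matrix model was obtained by Bertola and Prats Ferrer \cite{BP} as a formal series. We prove it as an asymptotic expansion of the {\it convergent} integral, for a chain of any length, for arbitrary confining real-analytic potentials, and for all but countably many values of the total charge. There may be any number of cuts, and any number of the spectra may meet at the origin, where the interaction is singular. The correlators and free energies are given by the topological recursion on a curve with ramification points of arbitrary order.

\tableofcontents

\section{Introduction}

Matrix integrals have served as generating functions of graphs on surfaces since \cite{BIPZ}. For a formal integral, the contribution of each genus is computed from a spectral curve by the topological recursion \cite{EO}. Whether the same series describes the convergent integral is a separate question. It was settled for the off-critical one-matrix model in \cite{APS,EM,BG1,BG2}, and for log-gases with an additional analytic interaction in \cite{BGK}. Discrete models with several groups of particles are treated in \cite{BGG}.

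The Cauchy two-matrix model was introduced in \cite{BGS}. Bertola and Prats Ferrer \cite{BP} found the expansion of its formal version, with fixed filling fractions and with the spectra kept away from the origin. Prats Ferrer \cite{PF} treated, again formally, the case where both spectra reach the origin and three sheets of the curve meet there. Borot, Eynard and Orantin \cite{BEO} obtained the recursion for many models with several species and simple branch points; for convergent integrals they assume that the expansion exists. When two spectra meet at the origin, the interaction $1/(x+y)$ is singular on the support and the analyticity hypothesis of \cite{BGK} fails. The rigorous asymptotic results known to us in that situation concern Laguerre weights, for two matrices \cite{BGS2} and for three \cite{BB}.

Here we prove the expansion for the convergent chain of $p$ matrices, for every $p$. We obtain the correlators and the free energy to all orders at fixed filling fractions (Theorems \ref{thm:corr} and \ref{thm:F}), and then the unconstrained integral (Theorem \ref{thm:main}). We also prove that the off-criticality needed for this holds for every choice of potentials, outside a countable set of values of the total charge (Theorem \ref{thm:eq}). We make no claim at these exceptional values, and we do not evaluate the additive constant in the genus one free energy.

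Several ingredients are borrowed. The loop equations are a hard-edge form of the $W$-constraints of conformal matrix models \cite{KMMMP}. The recursion for higher ramification is that of \cite{PF,BHLMR,BE}; its relation to $W$-constraints is explained in \cite{BBCCN}. The strategy of improving a rough concentration bound by loop equations follows \cite{BG1,BGK}, and the sum over filling fractions follows \cite{BDE,Ey,BG2}. For $p=1$ generic regularity goes back to Kuijlaars and McLaughlin \cite{KM}; see \cite{CF} for an approach through the obstacle problem. Our treatment of the free energy differs from that of \cite{BG2,BGK}, which interpolates to a solvable model. We compute instead the effect of adding one eigenvalue, by continuing an averaged ratio of characteristic polynomials through a cut.

In section \ref{S:model} we define the model and its equilibrium problem.\\
In section \ref{S:loop} we state the master loop equation.\\
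In section \ref{S:curve} we describe the spectral curve and its dependence on the moduli.\\
In section \ref{S:corr} we prove the expansion of the correlators.\\
In section \ref{S:free} we prove the expansion of the free energy and sum over the filling fractions.\\
The appendices contain the derivation of the loop equation (\ref{A:loop}), the analysis of the equilibrium problem (\ref{A:eq}), the a priori estimates (\ref{A:est}) and the computation of $\F^{(1)}$ (\ref{A:F1}).

\section{The Cauchy matrix chain}\label{S:model}

Fix $p\ge1$ and a {\it total charge} $T>0$, and put $N=n/T$. The model is the integral
\begin{equation}
\int\frac{\exp\big(-N\sum_{k=1}^p\operatorname{tr}V_k((-1)^{k-1}M_k)\big)}{\prod_{k=1}^{p-1}\det(M_k+M_{k+1})^n}\,\dd M_1\cdots\dd M_p
\end{equation}
over positive definite Hermitian $n\times n$ matrices. The eigenvalues $x_{k,a}$ of $(-1)^{k-1}M_k$ form the {\it species} $k$ and lie on the half-line $H_k=(-1)^{k-1}[0,\infty)$. Throughout, the potentials satisfy
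\begin{equation}\label{pot}
V_k(x)=-t_k\ln|x|+\widetilde V_k(x),\quad t_k\ge0,\quad \widetilde V_k\text{ real-analytic on }H_k,\quad \lim_{|x|\to\infty}\frac{V_k(x)}{\ln|x|}=+\infty .
\end{equation}
The setting of \cite{BP} is $p=2$, $t_k>0$ and $\widetilde V_k$ polynomial. Up to a factor independent of the potentials, the integral equals \cite{BGS,BB}
\begin{equation}\label{Zn}
\mathcal Z_n=\frac1{n!^p}\int\varrho\prod_{k,a}\dd x_{k,a},\qquad
\varrho=\frac{\prod_k\prod_{a<b}(x_{k,a}-x_{k,b})^2\prod_{k,a}e^{-NV_k(x_{k,a})}}{\prod_{k<p}\prod_{a,b}|x_{k,a}-x_{k+1,b}|}.
\end{equation}
Quantities with species index $0$ or $p+1$ are zero. A subscript $k\pm1$ denotes the {\it sum} of the two neighbouring terms.

\subsection{The equilibrium problem}

Let $I(\mu,\nu)=-\iint\ln|x-t|\,\dd\mu(x)\dd\nu(t)$ and
\begin{equation}
\mathcal I(\mu)=\sum_kI(\mu_k,\mu_k)-\sum_kI(\mu_k,\mu_{k+1}),\qquad \mathcal E(\mu)=\mathcal I(\mu)+\sum_k\int V_k\,\dd\mu_k .
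\end{equation}
The interaction matrix is positive definite. By \cite[Theorems 1.7, 1.8]{BKMW}, $\mathcal E$ therefore has a unique minimizer among vectors of measures $\mu_k$ of mass $T$ on $H_k$ with finite energy and logarithmic moment. Moreover there are constants $\ell_k$ such that
\begin{equation}\label{EL}
\V_k(x):=V_k(x)-\int\ln|x-t|\,\dd(2\mu_k-\mu_{k\pm1})(t)-\ell_k
\end{equation}
is nonnegative quasi-everywhere on $H_k$ and zero $\mu_k$-almost everywhere. Let $S_k$ be the support of $\mu_k$. We call $T$ {\it regular} if, for every $k$:
\begin{itemize}
\item[(R1)] $\V_k>0$ on $H_k\setminus S_k$;
\item[(R2)] the density of $\mu_k$ is positive inside $S_k$ and vanishes exactly like a square root at each nonzero endpoint;
\item[(R3)] if $0\in S_k$, the density is unbounded at $0$.
\end{itemize}
The following is proved in appendix \ref{A:eq}.

\begin{theorem}\label{thm:eq}
{\rm(a)} For every $T$, each $S_k$ is a finite union of compact intervals, called cuts. The density $\rho_k$ of $\mu_k$ is continuous away from $0$ and is $O(|x|^{-p/(p+1)})$. We have $\V_k\ge0$ on $H_k$ and $\V_k=0$ on $S_k$.

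{\rm(b)} All $T>0$ outside a countable set are regular.
\end{theorem}

If $\nu$ has the same masses as $\mu$, put $\mathfrak D^2=\sum_kI(\nu_k-\mu_k,\nu_k-\mu_k)$. We shall use the standard relations
\begin{equation}\label{conv}
\mathcal E(\nu)-\mathcal E(\mu)=\mathcal I(\nu-\mu)+\sum_k\int\V_k\,\dd\nu_k,\quad \mathcal I(\nu-\mu)\ge c\,\mathfrak D^2,\quad
\Big|\int f\,\dd(\nu_k-\mu_k)\Big|\le\|\nabla f\|_{L^2(\C)}\mathfrak D .
\end{equation}

\subsection{Filling fractions and moduli}

From now on $T$ is regular. Enclose the cuts of $S_k$ in disjoint compact intervals $A_{k,i}$, each a neighbourhood of its cut in $H_k$ and containing $0$ only if the cut does. Put $A_k=\bigcup_iA_{k,i}$ and $\ep^*_{k,i}=\mu_k(A_{k,i})$. The model with {\it fixed filling fractions} $\ep=\bn/N$ has $n_{k,i}$ eigenvalues of species $k$ in $A_{k,i}$:
\begin{equation}
Z(\bn)=\frac1{\prod n_{k,i}!}\int_{\prod A_{k,i}^{n_{k,i}}}\varrho\prod\dd x_{k,a}.
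\end{equation}
Its average is denoted $\BK{\cdot}$. Here $N$ is a real parameter, and the species may have different total numbers of eigenvalues.

The {\it moduli} are $(\ep,V)$, where $V=(V_k)$ varies in any finite-dimensional space of potentials, real-analytic on the $A_k$, that contains the given one. They range over a small ball around $(\ep^*,V)$. All estimates are uniform on this ball.

\section{Loop equations}\label{S:loop}

\subsection{Definitions}

Let $P_k(x)=\prod_a(x-x_{k,a})$ and $R_k=P_k'/P_k$. Choose a thin neighbourhood $\Delta_k$ of $A_k$, symmetric about $\R$ and bounded by one curve around each $A_{k,i}$. We require that $V_k$ be holomorphic on its closure and that $\partial\Delta_k$ avoid the endpoints of all cuts. For $j=0,\dots,p$ put
\begin{equation}\label{UJ}
U_j=-\sum_{k>j}\mathbf 1_{\Delta_k}V_k,\qquad J_j=NU_j'+R_{j+1}-R_j ,
\end{equation}
the derivative being taken off the curves $\partial\Delta_k$. Thus $U_k-U_{k-1}=V_k$ on $\Delta_k$.

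A {\it string} is a maximal set of consecutive indices $k$ with $0\in S_k$. A {\it patch} is a small disc $D$ together with a set $\mathfrak c$ of indices $j$, of one of two kinds:
\begin{itemize}
\item $D$ is centred at a nonzero point of $S_k$, $0\notin\overline D$, and $\mathfrak c=\{k-1,k\}$;
\item $D$ is centred at $0$, and $\mathfrak c=\{k-1,k,\dots,l\}$ for a string $\{k,\dots,l\}$.
\end{itemize}
The species of the patch are those $k$ with $k-1,k\in\mathfrak c$. For each of them, $\overline D$ must lie in $\Delta_k$ and avoid the nonzero endpoints of $A_k$. It must also avoid $A_{\min\mathfrak c}$ and $A_{\max\mathfrak c+1}$. If some curve $\partial\Delta_k$ crosses $D$, all the $U_j$ with $j\in\mathfrak c$ have the same jump there. In that case we subtract $U_{\max\mathfrak c}$ from them when working in the patch. They are then always holomorphic on $D$.

We shall repeatedly use a special case of Levinson's $\log\log$ theorem \cite[Ch.~VII.D]{Ko}.

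\begin{lemma}\label{lem:lev}
Given a disc and constants $C,K$, the holomorphic functions on the disc with $|f(x)|\le\exp(C|\Im x|^{-K})$ are uniformly bounded on compact subsets. In particular, $|f|\le\delta\,|\Im x|^{-K}$ implies $f=O(\delta)$ on compact subsets.
\end{lemma}

\subsection{The master loop equation}

\begin{proposition}\label{prop:loop}
Let $h_0,\dots,h_p$ be holomorphic in a strip around $\R$, and let $X=\sum_{k,a}(h_{k-1}-h_k)(x_{k,a})+\mathrm{const}$. For every patch and every $\lambda\in\C$, the function
\begin{equation}\label{MLE}
x\mapsto\Big\langle e^X\prod_{j\in\mathfrak c}\big(\lambda-xJ_j(x)-xh_j'(x)\big)\Big\rangle
\end{equation}
extends holomorphically to the part of $D$ in the strip. If $0\in D$, its value at $0$ is $\lambda^{|\mathfrak c|}\BK{e^X}$.
\end{proposition}

The derivation is in appendix \ref{A:loop}. The value at $0$ is the only information about the hard edge that the recursion needs.

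\section{The spectral curve}\label{S:curve}

\subsection{Sheets and the fundamental bidifferential}

Take $p+1$ sheets $\chi_j=\mathbb P^1\setminus(S_j\cup S_{j+1})$, $j=0,\dots,p$, and glue $\chi_{k-1}$ to $\chi_k$ crosswise along $S_k$. This gives a compact Riemann surface $\Sigma$ with a projection $x$. Let $\infty_j$ be the point at infinity of $\chi_j$, and let $\Gamma\subset\Sigma$ be the complement of the sheets.

Each nonzero endpoint of a cut gives a {\it soft} ramification point $\alpha$, of index $r_\alpha=2$. Each string of length $r-1$ gives a {\it hard} ramification point over $0$, of index $r_\alpha=r$. The local coordinate at $\alpha$ is $\zeta=(x-x(\alpha))^{1/r_\alpha}$. We regard a patch as the open subset of $\Sigma$ formed over $D$ by the sheets in $\mathfrak c$. For $z$ in a patch, $\mathfrak f(z)$ is the set of the {\it other} points of the patch over $x(z)$. We fix finitely many patches covering $\Gamma$.

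By the Riemann--Hurwitz formula, the genus of $\Sigma$ is the number of cuts minus $p$. Closed curves lying in the sheets have zero mutual intersection numbers. The loops in $\chi_{k-1}$ around the cuts of $S_k$, omitting for each $k$ the cut nearest to $0$, are independent in homology. So the closed curves in the sheets span a Lagrangian subspace. Let $B$ be the fundamental bidifferential \cite{Fay} with zero periods on it.

A closed curve in $\Gamma$ meets none of these curves, so $B$ has zero period on it too. Hence $G(z_0,z)=\int^zB(z_0,\cdot)$, with one base point in each component of $\Gamma$, is single-valued for $z$ in the union of the patches.

Let $\phi$ be a one-form that is holomorphic on the sheets outside a thin neighbourhood of $\Gamma$ and has zero periods there. Then
\begin{equation}\label{cauchy}
\phi(z_0)=\frac1{2\pi i}\oint G(z_0,z)\phi(z),
\end{equation}
where the contour bounds that neighbourhood and $z_0$ is outside it. Indeed $\phi=\dd f$ on each sheet and $\phi(z_0)=\Res_{z_0}fB(z_0,\cdot)$; move the contour and integrate by parts.

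\subsection{The fundamental differential}

Put $W_k(x)=\int\dd\mu_k(t)/(x-t)$ and $L_k(x)=\int\ln(x-t)\,\dd\mu_k(t)$. On $\chi_j$ define
\begin{equation}
\Phi_j=U_j+L_{j+1}-L_j,\qquad y=y_j=U_j'+W_{j+1}-W_j,\qquad \w_1^{(0)}=y\,\dd x .
\end{equation}
The derivative of the equation $\V_k=0$ on $S_k$ says that $y$ continues across $\Gamma$.

\begin{lemma}\label{lem:curve}
For all moduli in a small ball, $\mathcal E$ has a minimizer $\mu$ with mass $\ep_{k,i}$ on $A_{k,i}$. It satisfies Theorem \ref{thm:eq}(a) and {\rm(R1)--(R3)} on $A_k$, with one constant $\ell_{k,i}$ and one cut for each interval. The endpoints are analytic in the moduli. If the patches are small, $\w_1^{(0)}$ is holomorphic on each of them, and $y(z)\ne y(z')$ for $z'\in\mathfrak f(z)$ away from the ramification points. At these points,
\begin{equation}\label{local}
\begin{aligned}
y&=y(\alpha)+y'(\alpha)\zeta+O(\zeta^2),& y'(\alpha)&\ne0&&(\alpha\text{ soft}),\\
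\w_1^{(0)}&=(\beta_\alpha+O(\zeta))\,\dd\zeta,&\beta_\alpha&\ne0&&(\alpha\text{ hard}).
\end{aligned}
\end{equation}
\end{lemma}

The proof is in appendix \ref{A:stab}. In the model with fixed filling fractions, $\mu$, $\Sigma$ and all derived objects are taken at $\ep=\bn/N$.

Let $Q(x,\lambda)$ be a polynomial in $\lambda$ whose coefficients are holomorphic in $x$ and vanish at $x=0$ if $0\in D$. Then
\begin{equation}\label{div}
\frac{Q(x,xy(z))\,\dd x}{x\prod_{z'\in\mathfrak f(z)}\big(xy(z)-xy(z')\big)}\quad\text{is holomorphic on the patch.}
\end{equation}
Indeed, by \eqref{local} the product and $\dd x$ both vanish to order exactly $r_\alpha-1$ at $\alpha$.

\subsection{Variations with respect to the moduli}

Let $\delta$ be any derivative in the moduli, taken at fixed $x$. The form $\delta\w_1^{(0)}$ is holomorphic at every ramification point, since hard points do not move and $\delta y=O(1/\zeta)$ at soft ones. We write $\Phi$ and $\delta\Phi$ for local primitives of $\w_1^{(0)}$ and $\delta\w_1^{(0)}$. Put $\F^{(0)}=-\mathcal E(\mu)$. Since $\mu$ is a minimizer with Lagrange multipliers $\ell_{k,i}$,
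\begin{equation}\label{dF0}
\delta\F^{(0)}=-\sum_k\int\delta V_k\,\dd\mu_k-\sum_{k,i}\ell_{k,i}\,\delta\ep_{k,i}.
\end{equation}
Let $e$ be the unit vector of the index $(k,i)$. Let $\gamma$ be a vertical path that runs from $\infty_{k-1}$ down to an interior point of that cut, and on through the lower half of $\chi_k$ to $\infty_k$. Comparing poles and periods gives
\begin{equation}\label{de}
\partial_e\w_1^{(0)}(z)=\int_\gamma B(\cdot,z)=\dd\ln\frac{E(z,\infty_k)}{E(z,\infty_{k-1})},
\end{equation}
where $E$ is the prime form, so that $B=\dd_1\dd_2\ln E$.

\section{Topological expansion of the correlators}\label{S:corr}

\subsection{The recursion}

For points $z_a\in\chi_{j_a}$ over nonreal $x_a$, the correlators are the joint cumulants
\begin{equation}
\Omega_m(z_1,\dots,z_m)=\BK{J_{j_1}(x_1),\dots,J_{j_m}(x_m)}_c\prod_a\dd x_a+\delta_{m,2}\,\delta_{j_1,j_2}\frac{\dd x_1\dd x_2}{(x_1-x_2)^2}.
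\end{equation}
By \eqref{UJ} they determine all cumulants of the resolvents $R_k$. For a family $\Omega=(\Omega_m)$ of symmetric forms, let
\[
\mathcal W[\Omega](C;z_I)=\sum\prod_a\Omega(C_a,z_{I_a}).
\]
The sum is over the partitions of the set $C$ into nonempty blocks $C_a$, and over the ways of distributing the points $z_I$ among the blocks.

Put $\w_2^{(0)}=B$ and $\hat\w_m=\sum_gN^{2-2g-2m}\w_m^{(g)}$, with the term $(g,m)=(0,1)$ omitted. For $|I|=m$ and $2g+m\ge2$, the topological recursion is
\begin{equation}\label{TR}
\w_{m+1}^{(g)}(z_0,z_I)=-[N^{-2g-2m}]\sum_\alpha\Res_{z\to\alpha}G(z_0,z)\sum_{\emptyset\ne C\subset\mathfrak f(z)}\frac{\mathcal W[\hat\w](\{z\}\cup C;z_I)}{\prod_{z'\in C}\big(\w_1^{(0)}(z')-\w_1^{(0)}(z)\big)},
\end{equation}
where the bracket extracts a coefficient. It determines $\w_m^{(g)}$ by induction on $2g-2+m$. We call $\w_m^{(g)}$ {\it stable} if $2g-2+m>0$. Stable forms have poles only at ramification points and are analytic in the moduli.

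In all estimates the $x_a$ stay in a bounded set, forms are divided by $\prod\dd x_a$, and $\eta$ is the minimum of $1$ and the $|\Im x_a|$. The exponent $K$ may depend on the order of the expansion and on the number of points.

\begin{theorem}\label{thm:corr}
For all $m\ge1$ and $M\ge0$,
\begin{equation}
\Omega_m=\sum_{g=0}^MN^{2-2g-m}\,\w_m^{(g)}+O\big(N^{-2M-m}\eta^{-K}\big).
\end{equation}
The stable forms are symmetric, have no residues, and have zero periods in the sheets.
\end{theorem}

We prove at the same time a statement about characteristic polynomials. For $z\in\chi_j$ over a nonreal $x$, put
\begin{gather}
\psi_j(x;\bn)=Z(\bn)\,e^{NU_j(x)}\BK{P_{j+1}(x)/P_j(x)},\\
\Xi_j=\frac12\int_{\infty_j}^z\!\int_{\infty_j}^z\Big(B-\frac{\dd x_1\dd x_2}{(x_1-x_2)^2}\Big)+\sum_{\substack{m\ge1\\2g-2+m>0}}\frac{N^{2-2g-m}}{m!}\int_{\infty_j}^z\!\!\cdots\int_{\infty_j}^z\w_m^{(g)} .
\end{gather}

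\begin{proposition}\label{prop:psi}
The function $\psi_je^{-N\Phi_j}/Z(\bn)$ is bounded in modulus by $\exp(C|\Im x|^{-K})$ for bounded $x$. On compact subsets of $\C\setminus\R$ it has the asymptotic expansion $e^{\Xi_j}$ to all orders.
\end{proposition}

\subsection{Existence of an expansion}

Let $\phi=(J_j/N-y_j)\dd x$ on $\chi_j$. The potentials cancel in this random form. It is holomorphic at each $\infty_j$ and always $O(1/\eta)$. Fix one index $j$ and take
\begin{equation}\label{tilt}
h_j(x)=s\ln(\xi-x)+s'\ln(\bar\xi-x),\qquad|s|,|s'|\le2,\quad \xi\text{ bounded},\quad|\Im\xi|\ge1/N,
\end{equation}
with the other $h$'s zero. Choose the constant in $X$ to be $-N\sum_k\int(h_{k-1}-h_k)\dd\mu_k$, and include $|\Im\xi|$ in the minimum defining $\eta$. Note that $\Re X$ is of the same type as $X$. Put
\[
\mathcal M_m=\BK{e^X\phi(z_1)\cdots\phi(z_m)},\qquad\mathcal N=\BK{|e^X|}.
\]
Proposition \ref{prop:est}, applied with the weight $|e^X|$, gives
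\begin{equation}\label{apriori}
\mathcal M_m=O(N^{-m/3}\eta^{-K})\,\mathcal N .
\end{equation}

Let $\tilde\phi=\phi+\dd h_j/N$ on $\chi_j$. By Proposition \ref{prop:loop}, the polynomial
\[
Q(x,\lambda)=\Big\langle e^X\prod_{j\in\mathfrak c}\Big(\lambda-x\frac{J_j+h_j'}N\Big)\Big\rangle-\BK{e^X}\prod_{j\in\mathfrak c}(\lambda-xy_j)
\]
satisfies the hypothesis of \eqref{div}. Therefore
\begin{equation}\label{H}
\mathcal H(z)=\Big\langle e^X\tilde\phi(z)\prod_{z'\in\mathfrak f(z)}\Big(1+\frac{\tilde\phi(z')}{\w_1^{(0)}(z')-\w_1^{(0)}(z)}\Big)\Big\rangle
\end{equation}
is holomorphic on the part of the patch over the strip. This holds for any $h$ holomorphic in the strip.

We now glue these local statements. For each patch $P$ choose a smooth function $\theta_P(x)$, compactly supported in its disc, with $\bar\partial\theta_P=O(|\Im x|^\infty)$. Taking products of such bump functions and their complements, we arrange that for each $k$ the $\theta_P$ of the patches of species $k$ sum to $1$ near $S_k$. Let $\theta_\eta(\Im x)$ be a rescaled bump function equal to $1$ for $|\Im x|\le\eta/4$ and to $0$ for $|\Im x|\ge\eta/2$. Define
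\begin{equation}
\mathcal K_P[f](z_0)=-\frac1{2\pi i}\int_P\dd(\theta_P\theta_\eta)\wedge G(z_0,\cdot)f .
\end{equation}
These operators have three properties.
\begin{itemize}
\item[(i)] $\mathcal K_P$ annihilates forms holomorphic over $|\Im x|<\eta$, by Stokes' theorem.
\item[(ii)] If $f=O(|\Im x|^{-K})$, then $\mathcal K_P[f]=O(\eta^{-K'})$, because $\bar\partial\theta_P$ vanishes to infinite order on $\R$.
\item[(iii)] If all eigenvalues are close to their cuts, then $\sum_P\mathcal K_P[\phi]=\phi(z_0)$. This is \eqref{cauchy}; the periods of $\phi$ vanish because $\ep=\bn/N$ exactly.
\end{itemize}
By Proposition \ref{prop:est}, the hypothesis of (iii) fails with probability $O(N^{-\infty})$ under the weight $|e^X|$.

Adding $s_a/(N(x_a-x))$ to $h_{j_a}$ adds $s_a\phi(z_a)/\dd x_a$ to $X$, and adds $s_aN^{-2}\dd x/(x_a-x)^2$ to $\tilde\phi$ on $\chi_{j_a}$. Do this for $a=1,\dots,m$, differentiate \eqref{H} once in each $s_a$ at $0$, and apply $\sum_P\mathcal K_P$. By (i) and (iii),
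\begin{equation}\label{hier}
\mathcal M_{m+1}=\sum_{a,b,d}N^{-a-2b}\,\mathcal K_{a,b,d}[\mathcal M_{m-b+d}]+O(N^{-\infty}\eta^{-K})\,\mathcal N .
\end{equation}
Here $a$, $b$ and $d$ count the factors $\tilde\phi$ in \eqref{H} that contribute $\dd h/N$, a double pole, and $\phi$, respectively. The sum is finite, with $a+b+d\ge1$ and $(a,b,d)\ne(0,0,1)$. The linear operators $\mathcal K_{a,b,d}$ are polynomial in $s,s'$ and depend on $N$ only through $\ep$. By (ii) and Lemma \ref{lem:curve}, they preserve bounds of the type $O(\eta^{-K})$.

Give $N^{-l}\mathcal M_m$ the weight $l+m/3$. Each term on the right of \eqref{hier} outweighs the left side by
\[
a+\tfrac53b+\tfrac13(d-1)\ \ge\ \tfrac13 .
\]
Iterate \eqref{hier} $3M$ times, leaving $\mathcal M_0$ untouched, and bound the remaining terms by \eqref{apriori}. For $m\ge1$ we obtain
\begin{equation}\label{exp}
\mathcal M_m=\BK{e^X}\sum_{l=1}^{M-1}N^{-l}c_{m,l}+O(N^{-M}\eta^{-K})\,\mathcal N .
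\end{equation}
The $c_{m,l}$ are $O(\eta^{-K})$, polynomial in $s,s'$, and depend on $N$ only through $\ep$. If $h=0$, only even $l$ occur.

\subsection{Identification of the coefficients}

\noindent{\bf Proof of Theorem \ref{thm:corr}.}
Let $\hat\Omega_m=N^{-m}\Omega_m-\delta_{m,1}\w_1^{(0)}$. Cumulants are polynomials in moments, so \eqref{exp} with $h=0$ gives $\hat\Omega_m\sim\sum_{l\ge1}N^{-2l}w_{m,l}$. A given $\ep=\bn/N$ is attained along the whole sequence $(t\bn,tN)$, $t=1,2,\dots$. So we may identify the coefficients by letting $N\to\infty$ with $\ep$ fixed.

By \eqref{apriori}, $w_{m,l}=0$ for $m>6l$. Restricting to the event in (iii) does not change the expansions. Lemma \ref{lem:lev} and the maximum principle then show that, in each variable, $w_{m,l}$ is holomorphic on the sheets outside a thin neighbourhood of $\Gamma$ and has zero periods there. The only exception is the double pole of $w_{2,1}$ on the diagonal.

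Divide \eqref{H} by $\BK{e^X}$ before differentiating in the $s_a$. The moment--cumulant formula shows that
\begin{equation}\label{cum}
\hat\Omega_{m+1}(z,z_I)+\sum_{\emptyset\ne C\subset\mathfrak f(z)}\frac{\mathcal W[\hat\Omega](\{z\}\cup C;z_I)}{\prod_{z'\in C}\big(\w_1^{(0)}(z')-\w_1^{(0)}(z)\big)}
\end{equation}
is holomorphic in $z$ on the patch near the real axis. So is each coefficient of its expansion, by Lemma \ref{lem:lev} and, at a ramification point, the maximum principle.

We claim that $w_{m+1,l}$ is zero for $l<m$ and equals $\w_{m+1}^{(l-m)}$ otherwise. We use induction on $l$ and, for fixed $l$, descending induction on $m$. The coefficient of $N^{-2l}$ in the sum over $C$ involves only forms already identified. Hence $w_{m+1,l}$ continues meromorphically across $\Gamma$, with poles there only at ramification points.

Each product in that sum has at most $|C|+1$ factors with $m+1+|C|$ arguments in all. Its coefficient therefore vanishes if $l<m$. It also vanishes if $l=m=1$. In the first case $w_{m+1,l}$ is holomorphic on $\Sigma$ with zero periods in the sheets, so it is zero. In the second case the same reasoning gives $w_{2,1}=B$. In all other cases \eqref{cauchy} gives \eqref{TR}. This proves the claim.

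The coefficient of $\lambda^{|\mathfrak c|-1}$ in \eqref{MLE} shows that the sum of a stable form over the sheets of a patch is holomorphic. So stable forms have no residues. These properties extend by continuity from the dense set of values $\ep=\bn/N$ to all moduli.
\QED

\noindent{\bf Proof of Proposition \ref{prop:psi}.}
The function in question, at the point $\xi$, is $\BK{e^{X_1}}$, where $X_1$ corresponds to $(s,s')=(1,0)$ in \eqref{tilt}. If $|\Im\xi|<1/N$, the trivial bound $(C/|\Im\xi|)^{CN}$ suffices.

Otherwise write $X=-\frac N{2\pi i}\int_{\chi_j}\dd(\theta\theta_\eta)\wedge h_j\phi$, where $\theta$ is a cutoff as above, equal to $1$ near an interval containing all the $A_k$. For real $X$, \eqref{exp} with $m=M=1$ gives $\frac{\dd}{\dd t}\ln\BK{e^{tX}}=O(\eta^{-K})$ for $0\le t\le1$. Thus $\mathcal N\le\exp(C\eta^{-K})$ for all the functions \eqref{tilt}, which is the first assertion.

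Now let $\xi$ stay away from $\R$ and put $f(s)=\BK{e^{sX_1}}$ for $|s|\le2$. By \eqref{exp} and the bound on $\mathcal N$, we have $f'=f\sum_{l<M}N^{-l}\pi_l(s)+O(N^{-M})$ with polynomials $\pi_l$. So $\ln f$ has an expansion whose coefficients are polynomials in $s$. Its Taylor coefficients at $s=0$ are given by the cumulants of $X_1=N\int_{\infty_j}^z\phi$, whose expansions follow from Theorem \ref{thm:corr}. Hence $\ln f(1)\sim\Xi_j$.
\QED

\subsection{Variations of $\w_m^{(g)}$ with respect to the moduli}

Put $\J_\delta\,\w=\sum_\alpha\Res_\alpha\delta\Phi\,\w$. For simple ramification the next formula is in \cite{EO}.

\begin{lemma}\label{lem:var}
For $(g,m)\ne(0,1)$ we have $\delta\w_m^{(g)}=\J_\delta\,\w_{m+1}^{(g)}$, where $\J_\delta$ acts on the extra variable. In particular $\partial_e\w_m^{(g)}=\int_\gamma\w_{m+1}^{(g)}$.
\end{lemma}
\Proof
Divide \eqref{MLE} by $\BK{e^X}$ and differentiate in the $s_a$. For each $s\ge1$ we find that
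\[
(x/\dd x)^s\sum_{|C|=s}\mathcal W[\Omega](C;z_I),\qquad C\subset\{z\}\cup\mathfrak f(z),
\]
is holomorphic in $x$ near $x(\alpha)$, and vanishes at $0$ if $\alpha$ is hard. By Theorem \ref{thm:corr} and Lemma \ref{lem:lev}, this also holds for the formal series $\sum_gN^{2-2g-m}\w_m^{(g)}$ in place of $\Omega_m$.

Realize $\J_\delta$ as an integral over small circles, with $z$ inside the circle around $\alpha$. Then $\J_\delta B(\cdot,z)=\delta\w_1^{(0)}(z)$, so $\Delta_m^{(g)}=\delta\w_m^{(g)}-\J_\delta\w_{m+1}^{(g)}$ vanishes for $(g,m)=(0,1)$. Two operations preserve the property above: applying $\delta$, and adding a point to $z_I$ and applying $N\J_\delta$ to it. Both act as derivations on the products in $\mathcal W$.

Subtract the two results, and assume that $\Delta$ vanishes for all smaller values of $2g-2+m$. We find that
\[
Q(x,\lambda)=\sum_{z\text{ over }x}\frac{x\,\Delta_m^{(g)}(z,z_I)}{\dd x}\prod_{z'\in\mathfrak f(z)}\big(\lambda-xy(z')\big)
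\]
satisfies the hypothesis of \eqref{div}. So $\Delta_m^{(g)}$ is holomorphic at each $\alpha$. It has no other poles and has zero periods in the sheets, so it is zero.

The last assertion follows from \eqref{de} and \eqref{cauchy}, since $\int_\gamma G(\cdot,z)$ is a primitive of $\partial_e\w_1^{(0)}$.
\QED

\section{Topological expansion of the free energy}\label{S:free}

\subsection{The coefficients $\F^{(g)}$}

Recall that $\F^{(0)}=-\mathcal E(\mu)$, and define
\begin{align}
\F^{(1)}&=-\frac1{24}\ln\Big|\tau_B^{12}\prod_{\alpha\text{ soft}}y'(\alpha)\prod_{\alpha\text{ hard}}\beta_\alpha^{\,r_\alpha^2-1}\Big|,\label{F1}\\
\F^{(g)}&=\frac1{2-2g}\sum_\alpha\Res_\alpha\Phi\,\w_1^{(g)}\qquad(g\ge2),\label{Fg}\\
\kappa&=\frac1{24}\Big(\#\{\alpha\text{ soft}\}+\sum_{\alpha\text{ hard}}(r_\alpha^2-1)\Big).
\end{align}
The Bergman tau function \cite{KK} is defined up to a constant factor by $\delta\ln\tau_B=-\frac1{12}\sum_{\alpha\text{ soft}}S_B(\alpha)\,\delta x(\alpha)$, where $B=\big((\zeta-\zeta')^{-2}+S_B(\alpha)/6+\cdots\big)\dd\zeta\dd\zeta'$. The $\F^{(g)}$ are real, by symmetry under complex conjugation of each sheet.

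Under the rescaling $(\ep,V)\to(\lambda\ep,\lambda V)$, the curve is unchanged and $\w_1^{(0)}$ is multiplied by $\lambda$. By \eqref{TR}, $\w_m^{(g)}$ is multiplied by $\lambda^{2-2g-m}$. Hence
\begin{equation}\label{hom}
\F^{(g)}\to\lambda^{2-2g}\F^{(g)}\quad(g\ne1),\qquad\F^{(1)}\to\F^{(1)}-\kappa\ln\lambda .
\end{equation}

\begin{lemma}\label{lem:dF}
For $g\ge1$ we have $\delta\F^{(g)}=\J_\delta\,\w_1^{(g)}$. In particular $\partial_e\F^{(g)}=\int_\gamma\w_1^{(g)}$.
\end{lemma}
\Proof
The case $g=1$ is in appendix \ref{A:F1}. For $g\ge2$ we argue as in \cite{EO,BP}. Lemma \ref{lem:var}, applied to the rescaling, gives $\sum_\alpha\Res_\alpha\Phi\,\w_2^{(g)}=(1-2g)\w_1^{(g)}$. Differentiating \eqref{Fg} and using that lemma again,
\[
(2-2g)\,\delta\F^{(g)}=\J_\delta\w_1^{(g)}+\J_\delta\sum_\alpha\Res_\alpha\Phi\,\w_2^{(g)}=(2-2g)\,\J_\delta\w_1^{(g)}.
\]
\QED

We write $\F=\sum_gN^{2-2g}\F^{(g)}$ for the formal series, and compare its increments with those of $\ln Z$.

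\subsection{Changing the potentials}

\begin{lemma}\label{lem:dV}
If $\delta\ep=0$, then $\delta\ln Z(\bn)\sim\delta\F$ to all orders.
\end{lemma}
\Proof
We have
\[
\delta\ln Z=-\frac N{2\pi i}\sum_k\oint_{\partial\Delta_k}\delta V_k\BK{R_k}\dd x,\qquad R_k=\sum_{j<k}(J_j-NU_j').
\]
The lifts of $\partial\Delta_k$ to the sheets $j<k$ form a cycle $\mathcal C_k$ on $\Sigma$, since $\partial\Delta_k$ does not meet $S_k$. Insert Theorem \ref{thm:corr}; the expansion of $\BK{R_k}$ is uniform on $\partial\Delta_k$ by Lemma \ref{lem:lev}. The leading term is $N^2\delta\F^{(0)}$ by \eqref{dF0}. For $g\ge1$ the coefficient of $N^{2-2g}$ is
\begin{equation}\label{cV}
-\frac1{2\pi i}\sum_k\oint_{\mathcal C_k}\delta V_k\,\w_1^{(g)} .
\end{equation}
Since the filling fractions are exact, \eqref{cV} is unchanged if $\delta V_k$ is replaced by $\delta V_k-\delta\ell_{k,i}$ near each $A_{k,i}$. Make this replacement. The functions $\delta\Phi_j$ are single-valued and regular at $\infty_j$, because $\delta\ep=0$. They now also match across $\Gamma$, by the derivative of $\V_k=0$. So they define a function on $\Sigma$ that is holomorphic except for a jump $-\delta V_k$ on entering $\mathcal C_k$. By the residue theorem, \eqref{cV} equals $\J_\delta\w_1^{(g)}=\delta\F^{(g)}$.
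\QED

\subsection{Adding one eigenvalue}

\begin{proposition}\label{prop:add}
Let $\ep'=\ep+e/N$. To all orders,
\begin{equation}
\ln\frac{Z(\bn+e)}{Z(\bn)}\sim\ln2\pi+\F(\ep')-\F(\ep).
\end{equation}
\end{proposition}
\Proof
Let $e$ correspond to $(k,i)$. Let $D$ be a small disc around the point where $\gamma$ crosses the cut, chosen off the curves $\partial\Delta_l$. Let $D_\pm$ be its upper and lower halves. Continue $\Phi_{k-1}$ and $\Xi_{k-1}$ from $D_+$ to $D$ along $\gamma$. By \eqref{EL}, \eqref{dF0} and the positivity of the density,
\begin{equation}\label{dom}
\Re(\Phi_{k-1}-\Phi_k)-\partial_e\F^{(0)}\quad\text{is zero on $D_-$ and at least $c\Im x$ on $D_+$.}
\end{equation}

{\it Step 1: an exact continuation.} We claim that, for a suitable sign,
\[
\Psi=\begin{cases}\psi_k(x;\bn+e)&\text{on }D_-,\\ \psi_k(x;\bn+e)\pm2\pi i\,\psi_{k-1}(x;\bn)&\text{on }D_+\end{cases}
\]
is holomorphic on $D$. Freeze the other species. Species $k$ then has the weight $w=e^{-NV_k}/|P_{k-1}P_{k+1}|$. Write $[\,\cdot\,]_{\bn}$ for the unnormalized integral over it, including the factorials. The partial fraction expansion of $1/P_k$ gives
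\[
\Big[\frac1{P_k(x)}\Big]_{\bn+e}=\int_{A_{k,i}}\frac{w(t)\,[P_k(t)]_{\bn}}{x-t}\,\dd t+(\text{holomorphic on }D).
\]
Multiply by $e^{NU_k}P_{k+1}$ and use $w\,e^{NU_k}P_{k+1}=\pm e^{NU_{k-1}}/P_{k-1}$. The Plemelj formula proves the claim for frozen neighbours. We may then integrate over the other species, since Lemma \ref{lem:lev} turns the obvious integrable bound off $\R$ into one on compact subsets of $D$.

{\it Step 2: matching the two sides.} Put $a=2\pi Z(\bn)$, $b=Z(\bn+e)e^{-N\partial_e\F^{(0)}}$ and
\[
f=\frac{\Psi\,e^{-N\Phi_{k-1}(\ep)}}{a+b}.
\]
Note that $N\Re(\Phi_k(\ep')-\Phi_k(\ep))$ is bounded. By Proposition \ref{prop:psi} and \eqref{dom}, $|f|\le\exp(C|\Im x|^{-K})$. So $f$ is bounded on compact subsets of $D$, uniformly in $N$, by Lemma \ref{lem:lev}.

Truncate the series $\Xi$ at order $N^{-M}$. The holomorphic function $f\mp i\frac a{a+b}e^{\Xi_{k-1}}$ is locally bounded on $D$. It is $O(N^{-M})$ on compact subsets of $D_+$, where the term $\psi_k$ is exponentially small by \eqref{dom}. By the three-circles theorem, it is $O(N^{-\theta M})$ at a fixed point of $D_-$, with $\theta>0$ independent of $M$.

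At that point Proposition \ref{prop:psi} also gives an expansion of $f$, whose modulus is comparable to $b/(a+b)$. It follows that $a$ and $b$ are comparable. Since $M$ is arbitrary, we obtain to all orders
\begin{equation}\label{match}
\ln\frac{Z(\bn+e)}{2\pi Z(\bn)}\sim\Re\big(N\Phi_{k-1}+\Xi_{k-1}\big)(\ep)-\Re\big(N\Phi_k+\Xi_k\big)(\ep').
\end{equation}

{\it Step 3: Taylor's formula.} It remains to check the identity of formal series
\begin{equation}\label{taylor}
\F(\ep)+\Re\big(N\Phi_{k-1}+\Xi_{k-1}\big)(\ep)=\F(\ep')+\Re\big(N\Phi_k+\Xi_k\big)(\ep')\quad\text{on }D_- .
\end{equation}
The terms of order $N^2$ agree, and those of order $N$ agree by \eqref{dom}.

For the order $N^0$, put $\lambda_j=\ln|E(z,\infty_j)|$ and $\lambda=\ln|E(\infty_{k-1},\infty_k)|$. We evaluate the prime form along $\gamma$, with the coordinate $x$ at $z$ and $1/x$ at infinity. The double integral term of $\Xi_j$ has real part $-\lambda_j$. By \eqref{de} and the behaviour of $\Phi_j$ at $\infty_j$,
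\[
\Re\partial_e\Phi_k=\lambda_k-\lambda_{k-1}+\lambda,\qquad\Re\partial_e\Phi_{k-1}=\lambda_k-\lambda_{k-1}-\lambda .
\]
Thus $\partial_e^2\F^{(0)}=-2\lambda$ by \eqref{dom}. After cancelling $\F^{(1)}$, the order $N^0$ reads $-\lambda_{k-1}=-\lambda+(\lambda_k-\lambda_{k-1}+\lambda)-\lambda_k$, which is true.

The negative orders involve only stable forms and the $\F^{(g)}$ with $g\ge2$. There each derivative $\partial_e$ adds one variable integrated over $\gamma$, by \eqref{dom}, \eqref{de} and Lemmas \ref{lem:var} and \ref{lem:dF}. In these orders \eqref{taylor} is the binomial expansion of the powers of $\int_{\infty_{k-1}}^z=\int_\gamma+\int_{\infty_k}^z$.
\QED

\subsection{The free energy at fixed filling fractions}

\begin{theorem}\label{thm:F}
Let $|\bn|=\sum n_{k,i}$. There is a constant $c_0$, independent of $N$ and of the moduli in the ball, such that for every $M\ge1$
\begin{equation}\label{FF}
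\ln Z(\bn)=|\bn|\ln2\pi-\kappa\ln N+c_0+\sum_{g=0}^MN^{2-2g}\F^{(g)}(\ep,V)+O(N^{-2M}).
\end{equation}
\end{theorem}
\Proof
Let $\mathcal R(N,\bn,V)$ be $\ln Z(\bn)$ minus the explicit terms on the right other than $c_0$. Its derivatives in $V$ are $O(N^{-2M})$ by Lemma \ref{lem:dV}. By \eqref{hom} it depends on $N$ and $V$ only through $NV$, so $\partial_N\mathcal R=O(N^{-2M-1})$. A unit step in $\bn$ changes it by $O(N^{-2M-1})$, by Proposition \ref{prop:add}.

Take two triples $(N,\bn,V)$ and $(N',\bn',V')$ with $N\le N'\le2N$. They are joined by a path with $O(N)$ unit steps, a total change $O(N)$ of $N$, and a bounded change of $V$, along which the moduli stay in a slightly larger ball. So the two values of $\mathcal R$ differ by $O(N^{-2M})$. Summing over dyadic ranges of $N$ shows that $\mathcal R=c_0+O(N^{-2M})$. The limit $c_0$ does not depend on $M\ge1$.
\QED

\subsection{The convergent integral}

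Let $\nu$ run over the vectors $\bn-N\ep^*$, where $\bn$ is an integer vector with $\sum_in_{k,i}=n$ for all $k$. Define $\Theta_l$ by expanding in powers of $1/N$:
\begin{equation}\label{theta}
\sum_{l\ge0}\frac{\Theta_l}{N^l}=\sum_\nu\exp\Big(\frac12\partial_\nu^2\F^{(0)}+\sum_{\substack{g,m\ge0\\2g-2+m>0}}\frac{N^{2-2g-m}}{m!}\,\partial_\nu^m\F^{(g)}\Big)\Big|_{\ep=\ep^*}.
\end{equation}
Thus $\Theta_0$ is a theta function with characteristic $-N\ep^*$, and each $\Theta_l$ is a finite combination of its derivatives.

\begin{theorem}\label{thm:main}
Let $p\ge1$ and let the potentials satisfy \eqref{pot}. For every regular $T$, hence for all $T>0$ outside a countable set, and for every $M\ge1$,
\begin{equation}
\mathcal Z_n=(2\pi)^{pn}N^{-\kappa}\,e^{c_0+N^2\F^{(0)}(\ep^*)+\F^{(1)}(\ep^*)}\Big(\sum_{l=0}^{M-1}\frac{\Theta_l}{N^l}+O(N^{-M})\Big)
\end{equation}
as $n=NT\to\infty$. The $\Theta_l$ are bounded, and $\Theta_0$ is bounded below by a positive constant. If every $S_k$ is an interval, Theorems \ref{thm:corr} and \ref{thm:F} hold for the unconstrained integral itself.
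\end{theorem}
\Proof
By Proposition \ref{prop:est}, $\mathcal Z_n=(1+O(N^{-\infty}))\sum_{|\nu|\le N^{2/3}}Z(\bn)$. By \eqref{conv}, $\F^{(0)}(\ep)\le\F^{(0)}(\ep^*)-c|\ep-\ep^*|^2$ when $\sum_i\ep_{k,i}=T$ for all $k$. So $\partial_\nu\F^{(0)}=0$ and $\partial^2_\nu\F^{(0)}\le-c|\nu|^2$ at $\ep^*$, which gives the bounds on the $\Theta_l$.

By \eqref{FF}, the terms with $|\nu|>\ln N$ contribute a relative error $O(N^{-\infty})$, and the same holds in each $\Theta_l$. In the remaining terms, insert \eqref{FF} and expand around $\ep^*$. If each species has one cut, the sum has a single term, and the two models agree outside an event of probability $O(N^{-\infty})$.
\QED

\begin{remark}\rm
Consider the Laguerre chain $V_k(x)=|x|$. By dilation, regularity does not depend on $T$, so every $T$ is regular. Off $S_k$ the function $\V_k$ is strictly convex in $\ln|x|$, so $S_k$ has no gaps. It increases with $|x|$ between $0$ and $S_k$, so $0\in S_k$. Thus $\Sigma$ has genus zero, $p$ soft points and one hard point of index $p+1$, and $\kappa=p(p+3)/24$.

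For $p=2$ and $T=1$ this can be checked directly. In terms of the Barnes function $\mathsf G$,
\[
\mathcal Z_n=n^{-n^2}\det\Big[\frac{a!\,b!}{a+b+1}\Big]_{a,b=0}^{n-1}=n^{-n^2}\,\frac{\mathsf G(n+1)^6}{\mathsf G(2n+1)} .
\]
The expansion of the logarithm consists of $2n\ln2\pi-\frac5{12}\ln n$ and even powers of $n$, in agreement with \eqref{FF}.
\end{remark}

\appendix

\section{Derivation of the master loop equation}\label{A:loop}

Here $N$ is fixed. We absorb $h_j/N$ into $U_j$, and hence into the potentials, which may become complex. Let $k$ be a species of the patch. Put $a=NU_{k-1}'-R_{k-1}$, $a'=NU_k'+R_{k+1}$ and $Q=a'-a=NV_k'+R_{k\pm1}$. Then
\begin{equation}\label{pair}
(\lambda-xJ_{k-1})(\lambda-xJ_k)=(\lambda-xa)(\lambda-xa')-x^2(R_k^2-QR_k).
\end{equation}
Freeze the other species at nonzero positions, and write $[\,\cdot\,]$ for the unnormalized integral over the eigenvalues $t_b$ of species $k$.

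Let $\theta(t)$ be a smooth function equal to $1$ near $\overline D\cap\R$ and to $0$ near the nonzero endpoints of $A_k$. Integrate by parts along the vector field $\theta(t)\,t/(x-t)$. It vanishes at all endpoints of $A_k$, including $0$, so there are no boundary terms. With $f(t)=(1-\theta(t))\,t/(x-t)$ we get
\begin{equation}\label{ibp}
\big[x(R_k^2-QR_k)\big]=\Big[-\sum_b\frac{xQ(x)-t_bQ(t_b)}{x-t_b}+\sum_{b,b'}\frac{f(t_b)-f(t_{b'})}{t_b-t_{b'}}-\sum_bf(t_b)Q(t_b)\Big].
\end{equation}
The integrand on the right is holomorphic in $x$ except at the eigenvalues $s$ of the neighbouring species. These lie on the half-line opposite to $H_k$, so $|t/(t-s)|\le1$ and $tQ(t)$ is bounded. Moreover, in the closed half-plane $(-1)^{k-1}\Re x\ge0$,
\[
\Big|\frac1{x-t}\Big(\frac x{x-s}-\frac t{t-s}\Big)\Big|=\frac{|s|}{|x-s|\,|t-s|}\le\frac1{\max(|x|,|s|)} .
\]
So, under the integral over species $k$, the product \eqref{pair} may be replaced by a function with three properties. It is holomorphic on the part of $D\setminus\{0\}$ in that half-plane and in the strip. It is bounded there, locally in $x\in D$ and uniformly in all the eigenvalues. If $0\in D$, it tends to $\lambda^2$ as $x\to0$ for each fixed configuration.

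This proves Proposition \ref{prop:loop} for a patch of the first kind. For a patch at the origin and $\Re x\ge0$, group the factors of \eqref{MLE} into the pairs \eqref{pair} with $k$ odd. The odd species do not interact with each other, and each appears only in its own pair. We may therefore make all the replacements at once. An unpaired factor involves only even species and species with no eigenvalues near $D$; it is holomorphic, bounded, and tends to $\lambda$. For $\Re x\le0$ use the pairs with $k$ even.

Hence \eqref{MLE} is holomorphic off $0$. By dominated convergence it tends to $\lambda^{|\mathfrak c|}\BK{e^X}$ as $x\to0$, so the singularity is removable. \QED

\section{The equilibrium problem}\label{A:eq}

\subsection{Proof of Theorem \ref{thm:eq}(a)}

By \eqref{pot}, $\V_k\to+\infty$ at infinity, so $S_k$ is compact. Put
\[
q_k=(2W_k-V_k'-W_{k\pm1})^2 .
\]
Stationarity of $\mathcal E$ under the flow of a smooth vector field $f$, compactly supported in $H_k\setminus\{0\}$, gives
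\[
\iint\frac{f(t)-f(t')}{t-t'}\,\dd\mu_k(t)\,\dd\mu_k(t')=\int f\,(V_k'+W_{k\pm1})\,\dd\mu_k .
\]
Taking $f=\theta(t)/(x-t)$ with a cutoff $\theta$ shows that $q_k$ is holomorphic near $H_k\setminus\{0\}$, as in the scalar case \cite{DKM}. There $\mu_k$ has the density $\rho_k=\frac1{2\pi}\sqrt{\max(-q_k,0)}$.

Near $0$ put $u_j=x\big(W_{j+1}-W_j-\sum_{k>j}V_k'\big)$ for $j=0,\dots,p$. Both $u_{k-1}+u_k$ and $(u_{k-1}-u_k)^2=x^2q_k$ are holomorphic across $H_k\setminus\{0\}$. Pairing the indices as in appendix \ref{A:loop}, we see that the elementary symmetric functions of the $u_j$ are holomorphic in a punctured disc. Since $|u_j|\le C|x|/|\Im x|$, Lemma \ref{lem:lev} on rescaled annuli shows that they are bounded.

So the $u_j$ are convergent Puiseux series with denominators at most $p+1$. In particular the zeros of $q_k$ do not accumulate at $0$, and there are finitely many cuts. Since $\mu_k$ has no atom, the series $xW_k$ has no constant term, so $W_k=O(|x|^{-p/(p+1)})$. The logarithmic potentials are therefore H\"older continuous with exponent $1/(p+1)$, and the equilibrium conditions hold everywhere. \QED

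\subsection{Proof of Theorem \ref{thm:eq}(b)}

{\it Monotonicity.} Let $T<\bar T$, and mark with a bar the objects belonging to $\bar T$. Put $\sigma_k=\bar\mu_k-\mu_k$ and $v_k=\V_k-\bar\V_k$. The potential $V_k$ cancels, so $v_k$ is a continuous function on $\C$, with
\[
\Delta v_k=2\pi(2\sigma_k-\sigma_{k\pm1}),\qquad v_k\le0\text{ on }S_k,\qquad v_k\ge0\text{ on }\bar S_k .
\]
At infinity it is harmonic if $1<k<p$, and tends to $+\infty$ otherwise.

For smooth concave $f$ we have $\Delta f(v_k)\le f'(v_k)\Delta v_k$. Let $f$ tend to $\min(\cdot,0)$, with $f'$ tending either to $\mathbf 1_{(-\infty,0)}$ or to $\mathbf 1_{(-\infty,0]}$. This gives Kato's inequality $\Delta\min(v_k,0)\le\mathbf 1_Y\Delta v_k$ for every Borel set $Y$ between $\{v_k<0\}$ and $\{v_k\le0\}$. The left side has total mass zero on the sphere, so $\Delta v_k(Y)\ge0$.

Take $Y=\{v_k<0\}\cup\{\bar\rho_k<\rho_k\}$, and let $m_k$ be the mass of the negative part of $\sigma_k$. Since $\bar\mu_k$ vanishes on $\{v_k<0\}$, we have $\sigma_k(Y)=-m_k$. Hence $2m_k\le m_{k-1}+m_{k+1}$. As $m_0=m_{p+1}=0$, all $m_k$ vanish, that is, $\sigma_k\ge0$.

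Now $v_k$ is superharmonic off $\bar S_k$, so $v_k\ge0$ everywhere. It is not identically zero, because $\sigma_k\ne0$ and $\sigma_{k\pm1}$ lives on the opposite half-line. So $v_k>0$ off $\bar S_k$. In particular the sets $\{\V_k=0\}$ increase with $T$.

{\it The origin.} If $\V_k(0)=0$, then $v_k(0)=0$, so $0\in\bar S_k$. If $0\in S_k$, then $v_k$ vanishes on a segment ending at $0$, and it is positive and superharmonic off $H_k$. Taking $k$ odd for definiteness, Hopf's lemma in the variable $\sqrt x$ gives $v_k\ge c\,|\Im\sqrt x|$ near $0$. The normal derivative of $v_k$ on the segment is $2\pi(\bar\rho_k-\rho_k)$, so $\bar\rho_k\ge c'|x|^{-1/2}$. Thus (R1) at $0$ and (R3) can fail only for $T=\inf\{T:\V_k(0)=0\}$.

{\it Other points.} Suppose (R1) or (R2) fails at $x_0\ne0$. Then $\V_k(x_0)=0$ and $q_k$ has a zero of order $d\ge2$ at $x_0$. Call $(x_0,T)$ a singular pair of type $(k,d)$. We show that each type occurs for only countably many $T$.

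Extend $\V_k$ to complex $x$ near $x_0$ by using $\Re V_k$ in \eqref{EL}; then $|\nabla\V_k|=|q_k|^{1/2}$. By Lemma \ref{lem:lev}, $q_k$ is bounded near $x_0$, locally uniformly in $T$. So $|\V_k(x)|\le C|x-x_0|^{1+d/2}$, with $C$ locally uniform in the pair.

Let $(x_0,T)$ and $(\bar x_0,\bar T)$ be singular pairs of the same type, with $T\ne\bar T$ and $\bar x_0$ near $x_0$. Put $\varepsilon=|v_k(i)|>0$. On bounded parts of the upper half-plane, Harnack's inequality gives
\[
|v_k|\ge c\,\varepsilon\Im x,\qquad|\nabla v_k|\le C\varepsilon\,(\Im x)^{-2}.
\]
The first bound, at $x=x_0+is$ with $s\downarrow|\bar x_0-x_0|$, yields
\begin{equation}\label{g1}
\varepsilon\le C|\bar x_0-x_0|^{d/2},\qquad\text{in particular }\bar x_0\ne x_0 .
\end{equation}
The second gives $|q_k-\bar q_k|\le C\varepsilon|\Im x|^{-3}$, so $q_k-\bar q_k=O(\varepsilon)$ near $x_0$ by Lemma \ref{lem:lev}. The derivative $q_k^{(d-1)}$ has a simple zero at $x_0$, and $\bar q_k^{(d-1)}(\bar x_0)=0$. Hence $|\bar x_0-x_0|\le C\varepsilon$.

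If $d\ge3$, this contradicts \eqref{g1} when the second pair is close to the first. The singular pairs of that type are then isolated, hence countable.

If $d=2$, then $2W_k-V_k'-W_{k\pm1}$ continues from the upper half-plane with a simple zero at $x_0$. Its imaginary part $-2\pi\rho_k$ cannot change sign, so $q_k\ge0$ near $x_0$, and $x_0$ is an isolated point of $\{\V_k=0\}$. Assign to $T$ a rational interval that meets this set only in $x_0$. These sets increase with $T$, so two values of $T$ with the same interval would have $\bar x_0=x_0$, contrary to \eqref{g1}. \QED

\subsection{Proof of Lemma \ref{lem:curve}}\label{A:stab}

Start at the centre of the ball. Away from $0$ the assertions follow from (R2), since $(y_{k-1}-y_k)^2=q_k$.

At a hard point of index $r$, the function $xy$ is holomorphic in $\zeta$ and vanishes at $\zeta=0$. Let $s$ be the lowest exponent in its Taylor series that is not divisible by $r$, and put $\sigma=s/r$. Number the species of the string $1,\dots,r-1$. Then $\rho_k=(c_k+o(1))|x|^{\sigma-1}$ with $c_k\ge0$. The $c_k$ are not all zero, since $\zeta^s$ is not a single-valued function of $x$. By (R3), $\sigma<1$. We have
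\[
\mathrm{p.v.}\!\int_0^\infty\frac{t^{\sigma-1}\dd t}{1-t}=\pi\cot\pi\sigma,\qquad\int_0^\infty\frac{t^{\sigma-1}\dd t}{1+t}=\frac\pi{\sin\pi\sigma}.
\]
So the leading term of $\V_k'=0$ reads $2c_k\cos\pi\sigma=c_{k-1}+c_{k+1}$, with $c_0=c_r=0$. Multiplying by $\sin(\pi k/r)$ and summing gives $\cos\pi\sigma=\cos(\pi/r)$. Thus $s=1$, which means $\beta_\alpha\ne0$.

Now let the moduli and the soft endpoints $b_\alpha$ vary independently. On the corresponding curve, seek a form $\w=y\,\dd x$ with the following properties:
\begin{itemize}
\item $\w$ is holomorphic, except for the jumps $-\dd V_k$ on entering the cycles $\mathcal C_k$ of Lemma \ref{lem:dV} and at most simple poles at the $\infty_j$;
\item the function $W_k:=\sum_{j<k}(y_j-U_j')$ has period $2\pi i\ep_{k,i}$ around the cut $(k,i)$.
\end{itemize}
The integral $-\frac1{2\pi i}\sum_k\oint_{\mathcal C_k}V_kB$ produces the jumps, and the forms $\int_\gamma B$ adjust the periods. The solution is unique, because the difference of two solutions is holomorphic with zero periods in the sheets. It is therefore real and analytic in all parameters. Each $W_k$ is the Stieltjes transform of a signed density on the cuts of species $k$, and $\sum_{j\le p}(y_j-U_j')=0$ by Liouville's theorem. The gluing of the sheets says that $\V_k'=0$ on the cuts.

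Impose the conditions $\mathsf m_\alpha:=(\w/\dd\zeta)(\alpha)=0$ at the soft points. Where they hold, $\partial\w/\partial b_\beta$ at fixed $x$ is holomorphic with zero periods in the sheets, hence zero. Expanding this identity at $\alpha$ gives $\partial\mathsf m_\alpha/\partial b_\beta=\delta_{\alpha\beta}\,y'(\alpha)$. By the implicit function theorem the endpoints are analytic in the moduli.

The conditions \eqref{local}, the positivity of the densities, and (R1) on $A_k$ persist by continuity. By \eqref{conv} the resulting measure is the minimizer. \QED

\section{A priori estimates}\label{A:est}

\begin{proposition}\label{prop:est}
Consider either the model \eqref{Zn} with $T$ regular, or the model with fixed filling fractions. In the second case $\varrho$ may be multiplied by $\prod e^{f_k(x_{k,a})}$, with $f_k$ real, $|f_k|\le C\ln N$ and $|f_k'|\le CN$. With probability $1-O(N^{-\infty})$:
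\begin{itemize}
\item[(a)] $|R_k(x)/N-W_k(x)|\le CN^{-1/3}\eta^{-2}$ for all nonreal $x$, and the number of eigenvalues of species $k$ in $A_{k,i}$ is within $N^{2/3}$ of $N\mu_k(A_{k,i})$;
\item[(b)] all eigenvalues of species $k$ lie within any prescribed distance of $S_k$.
\end{itemize}
\end{proposition}
\Proof
We discard events of probability $O(N^{-\infty})$ without further comment.

{\it Step 1: the smallest eigenvalue.} Fix $d\in(0,1)$ such that the domain of each species either avoids $[-d,d]$ or contains $H_k\cap[-d,d]$. List the numbers $\min(|x_{k,a}|,d)$ in increasing order as $r_1\le r_2\le\cdots$, and append $d$.

On the event $r_{m+1}>e^{\ln^2N}r_m$, multiply the $m$ eigenvalues nearest to $0$ by $\lambda=N^{-3}e^{\ln^2N}$. This map is injective. Each of the $O(N^2)$ factors of $\varrho$ that link a moved eigenvalue to a fixed one changes by a factor $1+O(N^{-3})$. The one-particle weights decrease by at most a bounded factor in total, since $t_k\ge0$. If $m_k$ of the moved eigenvalues belong to species $k$, the remaining factors and the Jacobian contribute $\lambda$ to the power
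\[
\sum_km_k^2-\sum_km_km_{k+1}\ \ge\ 1 .
\]
So the event has probability $O(1/\lambda)=O(N^{-\infty})$. Hence $L=\ln(1/r_1)$ satisfies
\begin{equation}\label{gap}
L\le\ln(1/r)+\#\{|x_{k,a}|<r\}\,\ln^2N\qquad(0<r\le d).
\end{equation}
In particular $L\le CN\ln^2N$.

{\it Step 2: energy.} We use the usual smearing of charges, with radii adapted to the origin. Spread a mass $1/N$ uniformly over the circle with centre $x_{k,a}$ and radius $N^{-p-1}\min(|x_{k,a}|,1)$, and let $\nu_k$ be the sum over $a$. Circles of neighbouring species lie in opposite half-planes, so their mutual energy equals that of the point charges. The mutual energy of two circles of one species is at most that of the point charges.

Expand $\mathcal I(\nu)$ around $\mu$ as in \eqref{conv}. In the linear term, replace each circle by its centre, using the H\"older continuity of the potentials of $\mu$. Accounting for the self-energies of the circles, we get
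\[
\ln\varrho\le-N^2\mathcal E(\mu)-cN^2\mathfrak D^2-N\sum\V_k(x_{k,a})+\Lambda+CN\ln N,\qquad\Lambda=\sum\ln_+\frac1{|x_{k,a}|}.
\]
The function $\min(\ln_+(1/|x|),L+1)$ has Dirichlet integral $2\pi(L+1)$. So \eqref{conv} gives
\[
\Lambda\le CN+CN\mathfrak D\sqrt{L+1}\le\tfrac c2N^2\mathfrak D^2+CN\ln^2N .
\]
Jensen's inequality, with independent eigenvalues distributed according to $\mu$, gives $\ln\int\varrho\ge-N^2\mathcal E(\mu)-CN\ln N$. The integrals $\int e^{-N\V_k/2}\dd x$ are bounded. We conclude that
\begin{equation}\label{good}
N\mathfrak D^2+\sum\V_k(x_{k,a})\le\ln^4N .
\end{equation}
Applying \eqref{conv} to $f(t)=\overline{(x-t)}/\max(|x-t|,\eta)^2$ gives the first part of (a). The second part follows from \eqref{conv} with a smooth cutoff, once (b) is known.

{\it Step 3: outliers.} By \eqref{good}, all eigenvalues have modulus at most $e^{\ln^4N}$. A cutoff at scale $1/N$ has bounded Dirichlet integral. So \eqref{conv} and Theorem \ref{thm:eq}(a) show that at most $CN^{p/(p+1)}\ln^2N$ eigenvalues have modulus below $1/N$. By \eqref{gap}, $L\le CN^{p/(p+1)}\ln^4N$. Therefore $\int f\,\dd(\nu_k-\mu_k)=o(1)$ uniformly over functions with Dirichlet integral $O(L+\ln^4N)$.

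Let $x$ be an eigenvalue of species $k$. Apply the last statement to $\ln|x-t|$, with $|x-t|$ truncated below at $e^{-L}/N$ and above at $3e^{\ln^4N}$. The truncation does not affect the circles of the neighbouring species. We obtain
\begin{gather*}
\frac1N\sum_{x_{k,a}\ne x}\ln|x-x_{k,a}|\le\int\ln|x-t|\,\dd\mu_k+o(1),\\
\frac1N\ln|P_{k-1}(x)P_{k+1}(x)|=\int\ln|x-t|\,\dd\mu_{k\pm1}+o(1).
\end{gather*}
Fix an interval $Y$ inside $S_k$, in the same component of the domain as $x$. Apply the same statement to the mean of $\ln|s-t|$ over $s\in Y$. It shows that, if $x$ is moved to $s$ and the two left sides are averaged over $s\in Y$, both relations hold with equality up to $o(1)$.

Write $\varrho(s)$ for the density with $x$ moved to $s$. Since $\V_k=0$ on $Y$, these estimates and Jensen's inequality give
\[
\varrho(x)\le e^{-N\V_k(x)+o(N)}\exp\Big(\frac1{|Y|}\int_Y\ln\varrho(s)\,\dd s\Big)\le e^{-N\V_k(x)+o(N)}\int_Y\varrho(s)\,\dd s .
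\]
Integrate over the configurations not yet discarded in which $x$ is at least the prescribed distance from $S_k$. Their probability is at most $e^{o(N)}$ times the integral of $e^{-N\V_k}$ over such $x$. By (R1) and \eqref{pot} this is exponentially small.
\QED

\section{Derivation of $\F^{(1)}$}\label{A:F1}

We prove Lemma \ref{lem:dF} for $g=1$. By \eqref{cum}, near $\alpha$,
\begin{equation}
\w_1^{(1)}(z)=\sum_{z'\in\mathfrak f(z)}\frac{B(z,z')}{\w_1^{(0)}(z)-\w_1^{(0)}(z')}+\text{holomorphic}.
\end{equation}

At a hard point of index $r$, the points $z'$ have coordinates $\vartheta\zeta$ with $\vartheta^r=1$, $\vartheta\ne1$. We have
\[
\sum_{\vartheta\ne1}\frac\vartheta{(1-\vartheta)^3}=-\frac18\sum_{a=1}^{r-1}\frac1{\sin^2(\pi a/r)}=-\frac{r^2-1}{24}.
\]
Since $\w_1^{(1)}$ has no residue, its principal part is $-\frac{r^2-1}{24\beta_\alpha}\,\zeta^{-2}\dd\zeta$. Also $\delta\Phi=\mathrm{const}+\delta\beta_\alpha\,\zeta+O(\zeta^2)$. So $\alpha$ contributes $-\frac{r^2-1}{24}\,\delta\ln\beta_\alpha$ to $\J_\delta\w_1^{(1)}$.

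At a soft point the computation is the usual one, as in \cite{BP}. Write $b=x(\alpha)$ and $y=\sum_l\mathsf y_l\zeta^l$, so that $\mathsf y_1=y'(\alpha)$. The principal part of $\w_1^{(1)}$ is
\[
\Big(-\frac1{16\,\mathsf y_1\zeta^4}+\Big(\frac{\mathsf y_3}{16\,\mathsf y_1^2}-\frac{S_B(\alpha)}{24\,\mathsf y_1}\Big)\frac1{\zeta^2}\Big)\dd\zeta .
\]
At fixed $x$ we have $\delta\zeta=-\delta b/(2\zeta)$. The odd part of $\delta\Phi$ is therefore
\[
-\mathsf y_1\,\delta b\;\zeta+\big(\tfrac23\delta\mathsf y_1-\mathsf y_3\,\delta b\big)\zeta^3+O(\zeta^5).
\]
So $\alpha$ contributes $-\frac1{24}\delta\ln y'(\alpha)+\frac1{24}S_B(\alpha)\,\delta b$. The sum of all the contributions is the derivative of \eqref{F1}. \QED

\begin{thebibliography}{99}

\bibitem{BP} M.~Bertola and A.~Prats Ferrer. Topological expansion for the Cauchy two-matrix-model. arXiv:0903.2512.

\bibitem{BIPZ} E.~Br\'ezin, C.~Itzykson, G.~Parisi and J.-B.~Zuber. Planar diagrams. {\em Comm. Math. Phys.}, 59:35--51, 1978.

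\bibitem{EO} B.~Eynard and N.~Orantin. Invariants of algebraic curves and topological expansion. {\em Commun. Number Theory Phys.}, 1:347--452, 2007.

\bibitem{APS} S.~Albeverio, L.~Pastur and M.~Shcherbina. On the $1/n$ expansion for some unitary invariant ensembles of random matrices. {\em Comm. Math. Phys.}, 224:271--305, 2001.

\bibitem{EM} N.~Ercolani and K.~McLaughlin. Asymptotics of the partition function for random matrices via Riemann--Hilbert techniques and applications to graphical enumeration. {\em Int. Math. Res. Not.}, 2003:755--820.

\bibitem{BG1} G.~Borot and A.~Guionnet. Asymptotic expansion of $\beta$ matrix models in the one-cut regime. arXiv:1107.1167.

\bibitem{BG2} G.~Borot and A.~Guionnet. Asymptotic expansion of $\beta$ matrix models in the multi-cut regime. arXiv:1303.1045.

\bibitem{BGK} G.~Borot, A.~Guionnet and K.~Kozlowski. Large-$N$ asymptotic expansion for mean field models with Coulomb gas interaction. arXiv:1312.6664.

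\bibitem{BGG} G.~Borot, V.~Gorin and A.~Guionnet. Macroscopic asymptotics in discrete beta-ensembles and random tilings. arXiv:2601.16377.

\bibitem{BGS} M.~Bertola, M.~Gekhtman and J.~Szmigielski. The Cauchy two-matrix model. {\em Comm. Math. Phys.}, 287:983--1014, 2009.

\bibitem{PF} A.~Prats Ferrer. New recursive residue formulas for the topological expansion of the Cauchy matrix model. arXiv:0912.2984.

\bibitem{BEO} G.~Borot, B.~Eynard and N.~Orantin. Abstract loop equations, topological recursion and applications. arXiv:1303.5808.

\bibitem{BGS2} M.~Bertola, M.~Gekhtman and J.~Szmigielski. Cauchy--Laguerre two-matrix model and the Meijer-G random point field. {\em Comm. Math. Phys.}, 326:111--144, 2014.

\bibitem{BB} M.~Bertola and T.~Bothner. Universality conjecture and results for a model of several coupled positive-definite matrices. arXiv:1407.2597.

\bibitem{KMMMP} S.~Kharchev, A.~Marshakov, A.~Mironov, A.~Morozov and S.~Pakuliak. Conformal matrix models as an alternative to conventional multi-matrix models. {\em Nucl. Phys. B}, 404:717--750, 1993.

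\bibitem{BHLMR} V.~Bouchard, J.~Hutchinson, P.~Loliencar, M.~Meiers and M.~Rupert. A generalized topological recursion for arbitrary ramification. {\em Ann. Henri Poincar\'e}, 15:143--169, 2014.

\bibitem{BE} V.~Bouchard and B.~Eynard. Think globally, compute locally. {\em J. High Energy Phys.}, (2):143, 2013.

\bibitem{BBCCN} G.~Borot, V.~Bouchard, N.~Chidambaram, T.~Creutzig and D.~Noshchenko. Higher Airy structures, $W$ algebras and topological recursion. arXiv:1812.08738.

\bibitem{BDE} G.~Bonnet, F.~David and B.~Eynard. Breakdown of universality in multi-cut matrix models. {\em J. Phys. A}, 33:6739--6768, 2000.

\bibitem{Ey} B.~Eynard. Large $N$ expansion of convergent matrix integrals, holomorphic anomalies, and background independence. arXiv:0802.1788.

\bibitem{KM} A.~Kuijlaars and K.~McLaughlin. Generic behavior of the density of states in random matrix theory and equilibrium problems in the presence of real analytic external fields. {\em Comm. Pure Appl. Math.}, 53:736--785, 2000.

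\bibitem{CF} G.~Colombo and A.~Figalli. Generic regularity of equilibrium measures for the logarithmic potential with external fields. arXiv:2412.15825.

\bibitem{BKMW} B.~Beckermann, V.~Kalyagin, A.~Matos and F.~Wielonsky. Equilibrium problems for vector potentials with semidefinite interaction matrices and constrained masses. {\em Constr. Approx.}, 37:101--134, 2013.

\bibitem{Ko} P.~Koosis. {\em The Logarithmic Integral I}. Cambridge University Press, 1988.

\bibitem{Fay} J.~Fay. {\em Theta Functions on Riemann Surfaces}. Lecture Notes in Mathematics 352, Springer, 1973.

\bibitem{KK} A.~Kokotov and D.~Korotkin. Tau-functions on Hurwitz spaces. {\em Math. Phys. Anal. Geom.}, 7:47--96, 2004.

\bibitem{DKM} P.~Deift, T.~Kriecherbauer and K.~McLaughlin. New results on the equilibrium measure for logarithmic potentials in the presence of an external field. {\em J. Approx. Theory}, 95:388--475, 1998.

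\end{thebibliography}
\end{document}
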